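# Exact asymptotic lower limit of percolation threshold on a square lattice with complex neighborhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the lower limit of the site percolation threshold $p_c$ is studied analytically for arbitrary finite neighborhoods on the square lattice. Earlier simulations suggested that this limit scales as $\bar r^{-2}$, where $\bar r$ is the mean radius of the neighborhood. We prove that every neighborhood with $z$ sites obeys $p_c\ge 1/z+c\,\bar r^{-2}\ln^3(20\bar r^2/z)$ with an absolute constant $c>0$. For $z/\bar r^2\to0$ we determine the best possible limit, including its constant:

$$p_c\ge\frac1z+\Big(\frac1{4\pi}-o(1)\Big)\frac{\ln^3(\bar r^2/z)}{\bar r^2}.$$

This boundary is touched by non-compact unions of coordination zones whose density falls off as the inverse cube of the distance. The numerical prefactor proposed earlier is not decided for all dense neighborhoods.

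## I. INTRODUCTION

Percolation [1] describes how long-range connectivity appears in a random medium, and it is used to model diluted magnets, conducting composites and epidemics. In the site problem, each lattice site is open with probability $p$. An infinite cluster of open sites exists above the threshold $p_c$ and is absent below it.

Connections beyond the nearest neighbors go back to Dalton, Domb and Sykes [2]. Thresholds have since been simulated for extended (compact) neighborhoods [3] and for complex (non-compact) ones [4,5], most recently in five dimensions [6]. From data for 131 neighborhoods on the square lattice, Ciepłucha, Utnicki, Wołoszyn and Malarz [5] proposed the empirical limit

$$p_c\ge \frac{p_c(\text{sq-1})}{\bar r^{2}},\qquad p_c(\text{sq-1})\approx0.592746, \tag{1}$$

where sq-1 denotes the nearest-neighbor case. In their data, compact neighborhoods lie along its boundary.

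For an arbitrary neighborhood with $z$ sites, the classical rigorous limit is the Bethe bound $1/(z-1)$. Corrections to it have been studied mainly for bond percolation with cubic neighborhoods of range $R$. Penrose [7] showed that $zp_c\to1$. Van der Hofstad and Sakai [8] expressed the first correction for $d>6$ through random walk loops. Its order for $d\le6$ is known from the works of Frei and Perkins [9], Hong [10] and Qiu [11]; in the plane it is $1/R$. These results concern a fixed shape of the neighborhood.

Here we minimize the threshold over all shapes with a given ratio $z/\bar r^2$, and solve this problem asymptotically when the ratio is small. Three ideas come from the works above:

- the criterion in Lemma 2 is that of Ref. [9];
- the loop sum with coefficient $1/2$ appears in Ref. [8];
- block constructions based on branching walks are used in Refs. [7,10,11].

The new ingredients are a loop inequality valid for every neighborhood, its optimization under the constraint on $\bar r$, and the extremal neighborhoods.

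Section II collects definitions and tools. Section III states and proves the results, and Section IV compares them with Eq. (1). The selection of coordination zones is justified in the Appendix.

## II. METHODS

Below, $c$ and $C$ are positive absolute constants that may change from line to line.

### A. Characteristics of a neighborhood

A *neighborhood* is a finite nonempty set $S\subset\mathbb Z^2\setminus\{0\}$ with $S=-S$. Sites $x$ and $y$ are adjacent when $x-y\in S$. A *coordination zone* consists of all sites at a given distance from the origin, and the neighborhoods of Ref. [5] are unions of zones. We write

$$z=|S|,\qquad \zeta=\sum_{x\in S}|x|,\qquad \bar r=\frac\zeta z,\qquad \sigma^2=\frac1z\sum_{x\in S}|x|^2,\qquad \phi=\frac z{\bar r^2}.$$

We call $\phi$ the *filling*. Counting non-reversing walks gives the Bethe bound

$$p_c\ge 1/(z-1). \tag{2}$$

**Lemma 1.** Every neighborhood has $\phi\le9\pi/4$.

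*Proof.* Since $\bar r\ge1$, we may assume $z\ge8$. The unit squares centered on $S\cup\{0\}$ have total area $z+1$. The integral of $|y|$ over them is at least that over a centered disc of the same area, namely

$$\tfrac{2}{3\sqrt\pi}(z+1)^{3/2}\ge\tfrac2{3\sqrt\pi}z^{3/2}+\sqrt{z/\pi}.$$

The square at $x$ contributes at most $(|x|^2+1/6)^{1/2}$, which is at most $|x|+1/(12|x|)$ for $x\neq0$. The $k$-th nearest site of $S$ has $|x|\ge\sqrt{k/8}$. So the integral is at most

$$\zeta+\tfrac{\sqrt8}{12}(2\sqrt z-1)+6^{-1/2}\le\zeta+\sqrt{z/\pi}.$$

Hence $\zeta\ge\frac2{3\sqrt\pi}z^{3/2}$, which is the claim. ∎

### B. Random walk loops

Let $P_j(x)$ be the probability that $j$ independent uniform steps from $S$ sum to $x$. Put $q_j=P_j(0)$ and $m_j=\max_xP_j(x)$. The sequence $m_j$ does not increase, and $m_{2j}=q_{2j}$ by the Cauchy–Schwarz inequality. Thus

$$q_2=m_1=1/z,\qquad q_j\le m_j\le q_i\quad\text{for even } i\le j. \tag{3}$$

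In Fourier form,

$$q_j=\int_{[-\pi,\pi]^2}(1-\psi(k))^j\,\frac{d^2k}{4\pi^2},\qquad \psi(k)=\frac1z\sum_{x\in S}(1-\cos k\cdot x). \tag{4}$$

### C. Chemical distance criterion

The chemical distance between two sites is the length of a shortest open path joining them. Given that the origin is open, let $g_N$ be the mean number of sites at chemical distance exactly $N$ from it.

**Lemma 2.** If $p=p_c<1$, then $g_N\ge1$ for all $N\ge1$.

*Proof.* Let $V_M$ be the mean number of sites at distance at most $M$. Reveal the neighbors of all sites at distance less than $N$. Every site at a distance in $[N,N+M]$ is reached from a site at distance $N$ by at most $M$ steps through unrevealed sites. Therefore

$$V_M\le V_{N+M}\le V_{N-1}+g_NV_M .$$

If $g_N<1$, the mean cluster size is finite. So $g_N\ge1$ for $p>p_c$. Since $g_N$ is a polynomial in $p$, this also holds at $p_c$. ∎

### D. Standard tools

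We use the following published results.

- *Harris inequality* [1]. Decreasing events are positively correlated.
- *BK inequality* [1]. Two increasing events depending on finitely many sites occur on disjoint sets of open sites with probability at most the product of their probabilities.
- *Sequential exploration* [12, Lemma 1]. Starting from a successful origin, test the sites of $\mathbb Z^2$ one by one, each being an untested nearest neighbor of a successful site. If every test succeeds with conditional probability at least a fixed number above $p_c(\text{sq-1})$, then with positive probability infinitely many succeed. Recall that $p_c(\text{sq-1})<1$.
- *Bounded differences* [13]. Suppose a function of $M$ independent variables changes by at most $a$ when one variable changes. Then it deviates from its mean by $t$ or more with probability at most $2e^{-2t^2/(Ma^2)}$.

## III. RESULTS

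**Theorem 1.** There is an absolute constant $c>0$ such that every neighborhood satisfies

$$p_c\ge\frac1z+\frac{c}{\bar r^2}\ln^3\frac{20}{\phi} \tag{5}$$

and

$$p_c\ge\frac1z+\frac{c}{\sigma\sqrt z}. \tag{6}$$

Moreover, for every $\alpha>0$ there is $\phi_0>0$ such that every neighborhood with $\phi<\phi_0$ satisfies

$$p_c\ge\frac1z+\frac{1-\alpha}{4\pi\bar r^2}\ln^3\frac1\phi. \tag{7}$$

**Theorem 2.** For every $\alpha>0$ and every sufficiently small $\phi_*>0$, there is a sequence of unions of coordination zones with $z\to\infty$, $\phi\to\phi_*$ and

$$zp_c\le1+\frac{1+\alpha}{4\pi}\,\phi_*\ln^3\frac1{\phi_*}.$$

Let $\Phi(\phi_*)$ be the infimum of $\liminf zp_c$ over sequences of neighborhoods with $\phi\to\phi_*$. The two theorems give

$$\Phi(\phi)=1+\Big(\frac1{4\pi}+o(1)\Big)\phi\ln^3\frac1\phi\qquad(\phi\to0), \tag{8}$$

whether or not the neighborhoods are required to be unions of zones.

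### A. Loops at the threshold

In Sections III A and III B we take $p=p_c$ and write $\lambda=zp=1+\varepsilon$. Until the end of Section III B we assume that $\varepsilon$ is below a suitable absolute constant. By Eq. (2), $1/z<\varepsilon$, so $p\le1/2$.

**Lemma 3.** We have $zq_j\le C\varepsilon$ for all $j\ge3$.

*Proof.* Let $\nu(x)=z^2P_2(x)\le z$ be the number of common neighbors of $0$ and $x$, and let $S_0=S\cup\{0\}$. If $Y$ is binomial with parameters $\nu$ and $p$, and $p\nu\le2$, then

$$\mathbb P(Y\ge1)\le\mathbb EY-\mathbb P(Y=2)\le p\nu-cp^2\nu(\nu-1).$$

Lemma 2 with $N=2$ therefore gives

$$1\le p^2\sum_{x\notin S_0}\nu-cp^3\sum_{x\notin S_0}\nu(\nu-1).$$

We have $\sum_x\nu=z^2$, $\sum_x\nu^2=z^4q_4$ and $\sum_{x\in S_0}\nu=z+z^3q_3$. Dropping the second sum yields $zq_3\le3\varepsilon$.

The same inequality shows that the second sum is at most $Cz^3\varepsilon$. Since $\nu\le z$, it is at least $z^4q_4-z^4q_3-2z^2$. Hence $zq_4\le C\varepsilon$, and Eq. (3) covers $j>4$. ∎

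Define

$$B_N=\frac1z+z\sum_{j=3}^{2N}jq_j,\qquad Z_N=z\sum_{3\le b<a\le N}(N+1-a)\,q_{a+b}.$$

**Proposition 4.** There is an absolute $c_0>0$ such that, for $2\le N\le c_0/\varepsilon$,

$$B_N\le C\varepsilon,\qquad Z_N/N\le\varepsilon\,(1+CN\varepsilon).$$

*Proof.* We assume $N\varepsilon\le1$, so that $\lambda^N\le e$, and condition on the origin being open.

*Step 1: shortcuts.* Let $\gamma$ be a self-avoiding path of length $N$ from the origin. A *shortcut* is a self-avoiding path $\beta$ of length $b$ from $\gamma_i$ to $\gamma_{i+a}$, with $3\le b<a$, whose interior avoids $\gamma$.

An *ear* of the graph $H=\gamma\cup\beta$ is a self-avoiding path of length $l\in[1,N]$ between two vertices of $H$, whose interior avoids $H$ and which is not an edge of $H$. Let $F(\gamma,\beta)$ be the event that $H$ is open and has no open ear.

For fixed $\gamma$ these events are disjoint. Indeed, a second open shortcut contains an edge outside $H$. Extending this edge along that shortcut until it meets $H$ at both ends gives an open ear.

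A path with an open shortcut is not a shortest path. The mean number of open self-avoiding paths of length $N$ is at most $\lambda^N$. Hence

$$g_N\le\lambda^N-\sum_{\gamma,\beta}\mathbb P(F(\gamma,\beta)),\qquad \mathbb P(F(\gamma,\beta))\ge p^{N+b-1}\Big(1-\sum_{\rm ears}p^{l-1}\Big). \tag{9}$$

*Step 2: counting.* Fix $i,a,b$. As an abstract graph, $H$ is a cycle of length $a+b$ with two pendant paths. It has $z^{N+b}q_{a+b}$ maps into $\mathbb Z^2$ that send $\gamma_0$ to $0$ and edges to steps from $S$. The injective maps are exactly the pairs $(\gamma,\beta)$.

A failure of injectivity or an ear is specified by two vertices at distance $d$ in $H$, together with an $l$-step walk joining their images. In the first case $l=0$ and $d\ge2$. In the second, $l\ge1$ and $d+l\ge3$.

For given vertices, the number of such maps with walks is at most

$$z^{N+b+l}\;q_{d+l}\;m_{\lceil(a+b)/2\rceil}.$$

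To see this, note that the walk and a shortest path in $H$ between the two vertices form a closed walk of length $d+l$. The rest of the cycle has at least $(a+b)/2$ edges, and its total displacement is then prescribed. All other steps are free.

The graph $H$ has at most $2N$ vertices and diameter at most $N$. Each vertex has at most four others at a given distance. Also $p^{l-1}z^l\le ez$. Summing over the two vertices and over $l$, the contribution of $(i,a,b)$ to the sum in Eq. (9) is at least

$$\lambda^{N+b-1}z\,\big[q_{a+b}-CNB_N\,m_{\lceil(a+b)/2\rceil}\big].$$

There are $N+1-a$ values of $i$, and $1\le\lambda^{b-1}\le e$. Since $a+b\ge7$, Eq. (3) gives

$$z\sum_{3\le b<a\le N}m_{\lceil(a+b)/2\rceil}\le CB_N .$$

Lemma 2 now yields $1\le\lambda^N[1-Z_N+C(NB_N)^2]$. Therefore

$$Z_N\le N\varepsilon+C(NB_N)^2. \tag{10}$$

*Step 3: closing the estimate.* Keeping only the terms with $a\le N/2$, we have

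$$Z_N\ge\frac N8\,z\sum_{\substack{12\le j\le N/2\\ j\ \rm even}}jq_j .$$

For $48\le j\le2N$ we bound $q_j$ by $q_{2\lfloor j/8\rfloor}$, and for $j<48$ we use Lemma 3. This gives $B_N\le C(\varepsilon+Z_N/N)$. By Eq. (10), the quantity $y_N=NB_N$ obeys

$$y_N\le C_1(N\varepsilon+y_N^2)$$

with an absolute $C_1\ge1$. By Lemma 3, we can enlarge $C_1$ so that $y_2\le4C_1\varepsilon$. By Eq. (3), $y_{N+1}\le6y_N$ for $N\ge2$.

Put $c_0=1/(24C_1^2)$. If $y_N\le2C_1N\varepsilon$ and $(N+1)\varepsilon\le c_0$, then $y_{N+1}\le1/(2C_1)$. The quadratic term can then be absorbed, and $y_{N+1}\le2C_1(N+1)\varepsilon$. By induction, $B_N\le2C_1\varepsilon$ throughout the stated range. The second claim follows from Eq. (10). ∎

### B. From loops to the mean radius

*Proof of Theorem 1.* Fix a small $\delta\in(0,c_0)$, and let $\varepsilon$ be small in terms of $\delta$. Put

$$N=\lfloor\delta/\varepsilon\rfloor,\qquad t=\lfloor\delta N\rfloor,\qquad n_0=\lceil1/\delta\rceil,\qquad f(s)=\sum_{a=n_0}^t(1-s)^a .$$

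Keeping only $n_0\le b<a\le t$ in $Z_N$ and using Eq. (4), we obtain

$$\frac{Z_N}N\ge\frac{(1-\delta)z}2\Big[\int_{[-\pi,\pi]^2} f(\psi)^2\frac{d^2k}{4\pi^2}-\sum_{a=n_0}^tq_{2a}\Big].$$

The last sum, multiplied by $z$, is at most $B_N/(2n_0)\le C\delta\varepsilon$. Proposition 4 thus gives

$$\frac z{8\pi^2}\int_{[-\pi,\pi]^2}f(\psi(k))^2\,d^2k\le(1+C\delta)\,\varepsilon. \tag{11}$$

Let $\theta=1/(\delta t)$ and consider the annulus

$$\mathcal A=\{k:\ \theta/\delta\le|k|\bar r\le\delta^2\}\subset[-\pi,\pi]^2 .$$

Its logarithmic width is $J=\ln(\delta^3/\theta)=\ln(1/\varepsilon)+O_\delta(1)$. On $\mathcal A$ we have $\psi\le|k|\bar r\le\delta^2$, and also $\theta\le\delta^2$. Since $f$ decreases on $[0,1]$,

$$f(\psi)\ge\frac{(1-\psi-\theta)^{n_0}-(1-\psi-\theta)^{t+1}}{\psi+\theta}\ge\frac{1-C\delta}{\psi+\theta}.$$

The mean radius enters through the identity

$$\int_{\mathbb R^2}\frac{1-\cos k\cdot x}{|k|^3}\,d^2k=|x|\int_0^{2\pi}|\cos\vartheta|\,d\vartheta\int_0^\infty\frac{1-\cos s}{s^2}\,ds=2\pi|x| .$$

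It implies $\int_{\mathcal A}(\psi+\theta)|k|^{-3}d^2k\le2\pi\bar r(1+\delta)$. By Hölder's inequality,

$$(2\pi J)^3=\Big(\int_{\mathcal A}\frac{d^2k}{|k|^2}\Big)^3\le\int_{\mathcal A}\frac{d^2k}{(\psi+\theta)^2}\;\big[2\pi\bar r(1+\delta)\big]^2 .$$

Substituting into Eq. (11) gives $\phi J^3/(4\pi)\le(1+C\delta)\varepsilon$. As $\delta$ is arbitrary,

$$\varepsilon\ge\Big(\frac1{4\pi}-o(1)\Big)\phi\ln^3\frac1\varepsilon\qquad(\varepsilon\to0), \tag{12}$$

uniformly over all neighborhoods.

We now drop the assumption that $\varepsilon$ is small, and let $\phi\to0$. If $\varepsilon\ge\phi\ln^3(1/\phi)$, then Eq. (7) holds. Otherwise $\varepsilon\to0$ and $\ln(1/\varepsilon)\ge(1-o(1))\ln(1/\phi)$, so Eq. (12) implies Eq. (7).

Equation (7) gives Eq. (5) for small $\phi$. For $\phi$ bounded away from zero, Eq. (12) keeps $\varepsilon$ bounded away from zero. With Lemma 1, this proves Eq. (5) in the remaining range.

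For Eq. (6), fix $\delta$ and first let $\varepsilon$ be small. On the disc $|k|\le1/(\sigma\sqrt t)$ we have $\psi\le|k|^2\sigma^2/2\le1/(2t)$, so $f(\psi)\ge t/4$. Equation (11) gives $zt/\sigma^2\le C\varepsilon$, that is, $\varepsilon\ge c\sqrt z/\sigma$. If $\varepsilon$ is not small, the same bound holds because $z/\sigma^2\le\phi\le9\pi/4$. ∎

### C. Neighborhoods that touch the limit

*Proof of Theorem 2.* We may assume $\alpha\le1/2$. Three large constants $\Lambda,K,\Theta$ will be chosen in this order, depending only on $\alpha$. Put

$$\varepsilon=\frac{1+\alpha}{4\pi}\phi_*\ln^3\frac1{\phi_*},\qquad \lambda=1+\varepsilon,\qquad T=\lceil K/\varepsilon\rceil,\qquad L=\Lambda T .$$

Let $h(x)=(2\pi)^{-1}(1+|x|^2)^{-3/2}$ be the planar Cauchy density. Let $\bar h$ be its restriction to $|x|\le4L$, normalized to mass one. Put $\rho=\int|x|\bar h$ and $\kappa=\phi_*\rho^2$.

As $\phi_*\to0$ we have $\rho\sim\ln T\sim\ln(1/\phi_*)$. Hence

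$$\frac{\kappa\ln T}{4\pi}\sim\frac{\varepsilon}{1+\alpha},\qquad \kappa T\to0. \tag{13}$$

For large $R$, the Appendix provides a union of zones $S$ with these properties:

- **(a)** $z\sim\kappa R^2$ and $\bar r\sim\rho R$ as $R\to\infty$, so $\phi\to\phi_*$. Also $\sigma^2\le5LR^2$.
- **(b)** $zP_j(x)\le(1+C/\Lambda)\,\kappa/(2\pi j^2)$ for $2\le j\le2T+2$ and all $x$, except for $j=2$, $x=0$.
- **(c)** The set $S_1=\{x\in S:|x|\ge RL\}$ has at most $Cz/L$ sites, and $|S_1\cap(S_1+y)|\le C\kappa^2R^2/L^4$ for $y\ne0$.
- **(d)** Every axis-parallel square of side $RL/2$ inside the disc $|x|\le4RL$ contains at least $cz/L$ sites of $S$.

We show that percolation occurs at $p=\lambda/z$. Below, $o(1)$ refers to $R\to\infty$ followed by $\phi_*\to0$. Constants $C'$ may depend on $\alpha,\Lambda,K$, but not on $\Theta$. In particular, $\lambda^{T+1}\le C'$.

*Step 1: blocks.* For $w\in\mathbb Z^2$, let $Q_w$ be the set of sites in $RL(2w+[0,1)^2)$. Take boxes $Q=Q_w$ and $Q'=Q_{w'}$ with $|w-w'|=1$. Distances between their sites lie in $[RL,4RL]$. Fix a set $A\subset Q$ of $s=\lceil\Theta T^2\rceil$ sites.

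A *route* from $u\in A$ is a self-avoiding path $u=\gamma_{-1},\gamma_0,\dots,\gamma_t$ with $0\le t\le T$ and $\gamma_0,\dots,\gamma_t\in Q'$. It is open if its sites in $Q'$ are open.

Let $M_y$ be the number of $u\in A$ from which an open route ends at $y$. Put $W=\sum_yM_y$ and $A'=\{y:M_y\ge1\}$. Then

$$|A'|\ge W-\sum_y\binom{M_y}2. \tag{14}$$

We show that $|A'|\ge s$ with probability close to one, uniformly in $A$.

*Step 2: the mean of $W$.* Fix $u\in A$ and an integer $t\in[T/2,T]$. Fix also a site $\gamma_0\in u+S$ in the central square of $Q'$ of side $RL/2$. Continue from $\gamma_0$ by a random walk of $t$ steps.

Let $I$ be the event that the result is a route in which no two non-consecutive sites are adjacent. It can fail in three ways.

- The walk leaves $Q'$. By (a) and Kolmogorov's inequality, this has probability at most $80/\Lambda$.
- The walk intersects itself. This has probability at most $T^2/z=o(1)$.
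- Two non-consecutive sites are adjacent. For $\gamma_i$ and $\gamma_{i+a}$ with $i\geq0$, the probability is $zq_{a+1}$. For $u$ and $\gamma_j$, it is $zP_{j+1}(\gamma_0-u)$. By (b), the total is at most $C\kappa T=o(1)$.

Thus $\mathbb P(I)\ge1-80/\Lambda-o(1)$.

Consider an open route satisfying $I$. Suppose that no open path of length $2\le b\le a$, with interior outside the route, joins any $\gamma_i$ to $\gamma_{i+a}$. Then it is the unique shortest open route from $u$ to its endpoint, as one sees by cutting a competitor at its visits to $\gamma$. Distinct routes from $u$ with this property have distinct endpoints.

By the Harris inequality, the property has conditional probability at least $e^{-X(\gamma)}$, where

$$X(\gamma)=\frac z{1-p}\sum_{-1\le i<i+a\le t}\ \sum_{b=2}^a\lambda^{b-1}P_b(\gamma_{i+a}-\gamma_i).$$

We average $X$ over the walk. For $i\ge0$, the average of $P_b(\gamma_{i+a}-\gamma_i)$ is $q_{a+b}$. For $i=-1$, it is $P_{a+b-1}(\gamma_0-u)$. Moreover,

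$$\sum_{2\le b\le a\le T}\frac{\lambda^b}{(a+b)^2}\le\sum_{b=2}^T\frac{\lambda^b}{2b-1}\le\frac12\ln T+C',$$

because $\lambda^b-1\le b\varepsilon\lambda^T$. The terms with $i=-1$ contribute at most $C'\kappa\ln T=o(1)$. So (b) and Eq. (13) give

$$\mathbb EX\le t\varepsilon\,\frac{1+C/\Lambda+o(1)}{1+\alpha}+o(1).$$

Choose $\Lambda$ so large that $\mathbb P(I)\ge1/2$ and $\mathbb EX/\mathbb P(I)\le(1-\alpha/2)t\varepsilon+o(1)$. By Jensen's inequality, the mean number of open routes with the above property, for the given $u,\gamma_0,t$, is at least

$$p\lambda^t\,\mathbb E[\mathbf 1_Ie^{-X}]\ge p\lambda^t\,\mathbb P(I)\,e^{-\mathbb EX/\mathbb P(I)}\ge\frac p3\,e^{\alpha K/4}.$$

By (d) there are at least $cz/L$ choices of $\gamma_0$. There are at least $T/2$ choices of $t$. Hence $\mathbb EW\ge cs\Lambda^{-1}e^{\alpha K/4}$. We choose $K$ so that

$$\mathbb EW\ge4s. \tag{15}$$

*Step 3: fluctuations.* Let $G(u,v)$ be the mean number of open routes from $u$ to $v$. The first step of a route lies in $S_1$, so

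$$G(u,v)\le p\sum_{x\in S_1}\sum_{t=0}^T\lambda^tP_t(v-u-x).$$

By (c), $\sum_vG(u,v)\le C'$. For $u\ne u'$,

$$\frac1p\sum_vG(u,v)G(u',v)\le p\sum_{t,t'\le T}\lambda^{t+t'}\sum_y|S_1\cap(S_1+y)|\,P_{t+t'}(u-u'+y)\le\frac{C'\kappa}{T^2}. \tag{16}$$

Here the term $y=0$ of the inner sum is at most $|S_1|/z\le1$, which is negligible as $R\to\infty$. Also, the mean number of open self-avoiding paths of length at most $T$ from a given open site is at most $C'T$.

By the BK inequality, $\operatorname{Var}W$ is at most the mean number of quadruples $(u,y,u',y')$ for which an open route $\gamma$ from $u$ to $y$ meets an open route $\gamma'$ from $u'$ to $y'$ inside $Q'$. Let $v'$ and $v$ be the first and last sites of $\gamma'$ on $\gamma$ in $Q'$. The parts of $\gamma'$ before $v'$ and after $v$ use further, disjoint sets of open sites.

For $u=u'$, we count $\gamma$, the position of $v$, and the path leaving $v$. This gives at most $C'sT^2$.

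For $u\ne u'$, we count the two routes to $v'$ by Eq. (16). We then count the rest of $\gamma$, the position of $v$, and the path leaving $v$. This gives at most $C's^2(\kappa/T^2)T^3$.

By Eq. (13), therefore,

$$\operatorname{Var}W\le s^2\,\big(C'/\Theta+o(1)\big).$$

Two routes with the same endpoint must meet. Counting the two routes to $v'$ and the rest of $\gamma$ gives

$$\mathbb E\sum_y\binom{M_y}2\le C's^2\,\frac{\kappa}{T^2}\,T=o(s).$$

Equations (14) and (15), with the Chebyshev and Markov inequalities, yield

$$\mathbb P(|A'|<s)\le C'/\Theta+o(1).$$

We choose $\Theta$ so that this is less than $(1-p_c(\text{sq-1}))/2$.

*Step 4: percolation.* With positive probability, $s$ prescribed sites of $Q_0$ are open. Starting from them, test the boxes one at a time. A box $Q'$ next to a successful box with retained set $A$ is successful if $|A'|\ge s$. We then retain $s$ sites of $A'$.

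Each test uses only the sites of a box not examined before. By sequential exploration, infinitely many boxes succeed with positive probability. One of the $s$ initial sites then lies in an infinite cluster. Hence $zp_c\le1+\varepsilon$. ∎

## IV. DISCUSSION

In the variables $(\phi,zp_c)$, the empirical limit (1) is the straight line $zp_c\ge0.593\,\phi$. Equation (8) gives the true boundary at small filling: it starts at $zp_c=1$ with infinite slope. For the extremal neighborhoods, one logarithm counts the scales on which loops close. The other two arise because the mean radius exceeds the core radius $R$ by a logarithmic factor.

Neighborhoods with bounded $\sigma/\bar r$, such as uniformly thinned discs, stay far from this boundary. By Eq. (6), their $zp_c-1$ is at least of order $\sqrt\phi$. Equation (6) is the site analogue, for arbitrary neighborhoods, of the planar bound of Ref. [9]. For bounded $\sigma/\bar r$, its second term is of order $(\zeta\bar r)^{-1/2}$. This matches the exponent of $\zeta$ fitted in Refs. [4,5], although we do not derive that fit.

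The status of Eq. (1) itself is as follows.

1. The inverse-square law holds for every neighborhood. Equation (2) and Lemma 1 already give $p_c>4/(9\pi\bar r^2)$, and Theorem 1 shows that even $p_c-1/z$ is at least of order $\bar r^{-2}$.

2. For $\phi\le1/p_c(\text{sq-1})\approx1.687$, Eq. (1) follows from Eq. (2), and Theorem 1 is strictly stronger than Eq. (1).

3. Let $r_{\max}$ be the largest radius in $S$. Declare a site open when its unit cell contains a point of a Poisson process. Comparison with overlapping discs then gives
$$-\ln(1-p_c)\ge\frac{4\eta_c}{\pi(r_{\max}+\sqrt2)^2},$$
where $\eta_c$ is the critical filling factor of discs. If the numerical values $\eta_c\approx1.12809$ [14] and $p_c(\text{sq-1})\approx0.592746$ are accepted, Eq. (1) holds for all large neighborhoods with $\bar r\ge0.65\,r_{\max}$. This includes large compact ones, for which $\liminf p_c\bar r^2\ge16\eta_c/(9\pi)\approx0.638$.

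We neither prove nor refute the prefactor $0.592746$ for the remaining dense neighborhoods.

In summary, we obtained a lower limit valid for all neighborhoods on the square lattice. For small filling we determined its exact form and constant, together with complex neighborhoods that attain it. Further work may address $\Phi(\phi)$ at fillings of order one, and the corresponding limits on other lattices.

## APPENDIX: CHOICE OF COORDINATION ZONES

Keep $\phi_*$, $T$ and $L$ fixed and let $R\to\infty$. Include the zone containing $x$ with probability $\kappa\bar h(x/R)$, independently for different zones. There are $O(R^2)$ relevant zones. The number of representations of $n$ as a sum of two squares is $n^{o(1)}$ [15], so each zone has at most $R^{1/4}$ sites for large $R$.

Consider the following counts:

- the number of sites of $S$ in an axis-parallel rectangle;
- $|S\cap(S+y)|$ for $y\ne0$;
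- $|S_1\cap(S_1+y)|$ for $y\ne0$.

Only polynomially many of these counts are distinct. Each changes by at most $2R^{1/4}$ when one zone is switched. By bounded differences, each deviates from its mean by more than $R^{3/2}$ with probability $e^{-\Omega(\sqrt R)}$. So for large $R$ there is a choice of zones for which none of them does.

The sites $x$ and $x-y$ lie in different zones unless $x$ is on one particular line, which contains $O(R)$ relevant sites. Up to $O(R)$, the means are therefore Riemann sums. It follows that $R^{-2}\sum_{x\in S}\delta_{x/R}$ converges weakly to $\kappa\bar h$, with uniform convergence on rectangles. Also, uniformly in $y\neq0$,

$$R^{-2}|S\cap(S+y)|=\kappa^2(\bar h*\bar h)(y/R)+o(1). \tag{A1}$$

The same formula holds for $S_1$, with $\bar h$ restricted to $|x|\ge L$.

The Cauchy mass outside radius $4L$ is $\tau=(1+16L^2)^{-1/2}$. We have $\int|x|^2\bar h\le4L/(1-\tau)<5L$ and $\bar h\ge c/L^3$ on its support. For $|x|\ge L$ we have $\bar h\le C/L^3$. These facts prove (a), (c) and (d).

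For (b), Eq. (A1) gives $R^2P_2(x)=\bar h^{*2}(x/R)+o(1)$ for $x\ne0$. For $j\ge3$, write

$$P_j(x)=\sum_yP_2(y)P_{j-2}(x-y).$$

The term $y=0$ is at most $z^{-2}=O(R^{-4})$. The function $\bar h^{*2}$ is uniformly continuous, and the rescaled $P_{j-2}$ converges weakly to $\bar h^{*(j-2)}$. Hence $R^2P_j(x)=\bar h^{*j}(x/R)+o(1)$ uniformly in $x$.

The Fourier transform of $h$ is $e^{-|k|}$, so $h^{*j}(x)=j^{-2}h(x/j)$. Therefore

$$\bar h^{*j}\le\frac{(1-\tau)^{-j}}{2\pi j^2}\le\frac{e^{2/\Lambda}}{2\pi j^2}\qquad(j\le2T+2).$$

Together with $z\sim\kappa R^2$, this proves (b).
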